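\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Differentiability of harmonic functions]{Everywhere Differentiability of Harmonic Functions on Alexandrov Spaces}
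\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that harmonic functions on $n$-dimensional Alexandrov spaces with curvature bounded below are differentiable at every point when $n=2$, and that this fails for every $n\geqslant 3$. In higher dimensions they are differentiable outside a set of Hausdorff dimension at most $n-2$. The bound is sharp: we construct a convex $C^1$ hypersurface on which it is attained by every non-constant function with bounded Laplacian. As applications, we obtain a closed convex hypersurface on which no non-constant eigenfunction is everywhere differentiable, and an elliptic equation with continuous coefficients whose solutions are all locally Lipschitz, although only the constants are everywhere differentiable.
\end{abstract}

\maketitle

\section{Introduction}

The basic regularity theorem for the Laplacian on an Alexandrov space is the following.

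\begin{theorem}[Petrunin \cite{Pet03}, Zhang--Zhu \cite{ZZ12}]\label{thm-lip}
Let $\Omega$ be a domain in a finite dimensional Alexandrov space with curvature bounded below. Then every harmonic function on $\Omega$ is locally Lipschitz.
\end{theorem}

This has been extended to Poisson equations and to $RCD(K,N)$ spaces, see \cite{Jia14,JKY14,ZZ16}. It cannot be improved to continuity of the gradient. De Philippis and N\'u\~nez-Zimbr\'on \cite{DPNZ23} proved that the gradient of a harmonic function vanishes wherever the space of directions has diameter less than $\pi$, and such points may be dense.

Between Lipschitz continuity and continuity of the gradient lies the following problem:
\begin{quote}
\emph{Is a harmonic function on an Alexandrov space differentiable at every point?}
\end{quote}
Semiconcave functions have this property, and the calculus of differentials and gradient curves in Alexandrov geometry rests on it (see \cite{Pet07}). For infinity harmonic functions on $\R^n$ the analogous property was proved by Evans and Smart \cite{ES11}. To our knowledge, the problem above has not been decided in any dimension $n\geqslant2$. In this paper we decide it in all dimensions and find the optimal dimension of the exceptional set.

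Let $(X,d)$ be a complete Alexandrov space of dimension $n\geqslant2$ with curvature bounded below, possibly with boundary, and let $\meas=\cH^n$. For an open set $\Omega\subset X$, we denote by $\cD(\Omega)$ the space of all $u\in W^{1,2}_{\rm loc}(\Omega)$ for which there is a function $\Delta u\in L^\infty_{\rm loc}(\Omega)$ with
\[
\int_\Omega\langle\nabla u,\nabla\varphi\rangle\, d\meas=-\int_\Omega\varphi\,\Delta u\, d\meas,\qquad\forall\varphi\in Lip_c(\Omega).
\]
This class contains the harmonic functions and the eigenfunctions. Its elements have locally Lipschitz representatives, which we always use. Geodesics are always minimizing, and a domain is a connected open set.

\begin{definition}
Let $u$ be Lipschitz near $p\in X$. For a unit speed geodesic $\gamma$ with $\gamma(0)=p$, put
\[
D^+_\gamma u:=\limsup_{t\to0^+}\frac{u(\gamma(t))-u(p)}{t},\qquad
D^-_\gamma u:=\liminf_{t\to0^+}\frac{u(\gamma(t))-u(p)}{t}.
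\]
We call $u$ \emph{differentiable at $p$} if $D^+_\gamma u=D^-_\gamma u$ for every such $\gamma$. The set of points where $u$ is not differentiable is denoted by $\mathcal N(u)$.
\end{definition}

By the hinge comparison, these derivatives then extend to a positively homogeneous Lipschitz function $d_pu$ on the tangent cone $T_pX$. This is the usual differential of Alexandrov geometry.

Let us recall what is known about $\mathcal N(u)$ for harmonic $u$. Rademacher's theorem gives $\meas(\mathcal N(u))=0$, see \cite{Che99,Ber08}. Debin, Gigli and Pasqualetto \cite{DGP21} showed that $\nabla u$ has a quasi-continuous representative in an abstract capacitary tangent module. The length $|\nabla u|$ has a Lebesgue value at every point, as observed by Bru\`e--Pasqualetto--Semola \cite[Remark 2.10]{BPS21} (see also \cite{HN24}). The difficulty is that the \emph{direction} of $\nabla u$ could keep turning, relative to the geodesics from $p$, as the scale decreases. On Ricci limit spaces even the angle between two geodesics may oscillate with the scale, by an example of Colding and Naber \cite{CN13}. On an Alexandrov space this cannot happen, since angles exist and the tangent cone is unique.

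Our first main result is positive.

\begin{theorem}\label{thm-positive}
Let $X$ be an $n$-dimensional Alexandrov space with curvature bounded below, let $\Omega\subset X$ be open and let $u\in\cD(\Omega)$.

{\rm(1)} If $n=2$, then $u$ is differentiable at every point of $\Omega$.

{\rm(2)} If $n\geqslant3$, then $\dim_{\cH}\mathcal N(u)\leqslant n-2$. Moreover, $\mathcal N(u)$ is negligible for every finite Borel measure $\mu$ with $\iint d(x,y)^{2-n}d\mu(x)d\mu(y)<\infty$.
\end{theorem}

The second one shows that (1) fails in every higher dimension and that the dimension in (2) is optimal. One space serves for all functions at once.

\begin{theorem}\label{thm-example}
Let $n\geqslant3$ and $\varepsilon\in(0,1)$. There is a convex function $F\in C^1(\R^n)$ with $|DF|\leqslant\varepsilon$ whose graph $X$, with its intrinsic metric, has the following property. For every domain $\Omega\subset X$ and every non-constant $u\in\cD(\Omega)$ there is a set $E\subset\Omega$, not $\sigma$-finite with respect to $\cH^{n-2}$, such that each $p\in E$ admits a number $\lambda>0$ with
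\begin{equation}\label{equ-osc}
D^-_\gamma u\leqslant-\lambda<\lambda\leqslant D^+_\gamma u\qquad\text{for every geodesic $\gamma$ starting at $p$.}
\end{equation}
In particular, $\dim_{\cH}\mathcal N(u)=n-2$.
\end{theorem}

\begin{remark}
(1) The space in Theorem \ref{thm-example} has nonnegative curvature, and all its tangent cones are isometric to $\R^n$. The proof shows that at $p\in E$ every linear function of norm $\lambda$ on $T_pX$ is a blow-up of $u$.

(2) By the Weyl lemma of Peng, Zhang and Zhu \cite[Corollary 1.5]{PZZ22}, every $L^1_{\rm loc}$ very weak solution of $\Delta u=f\in L^\infty_{\rm loc}$ lies in $\cD(\Omega)$. So both theorems hold for such solutions as well.
\end{remark}

Our first application says that the heat flow can destroy differentiability instantly, for instance that of a distance function.

\begin{corollary}\label{cor-closed}
For every $n\geqslant3$ there is a closed convex hypersurface $Y\subset\R^{n+1}$ such that $\dim_{\cH}\mathcal N(u)=n-2$ for every domain $\Omega\subset Y$ and every non-constant $u\in\cD(\Omega)$. This applies to every non-constant eigenfunction of $Y$, and to the heat flow $P_tf$ of every non-constant $f\in L^2(Y)$ at every time $t>0$.
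\end{corollary}

The second application concerns equations $\dv(A\,Du)=0$ on Euclidean domains. Continuity of $A$ does not imply that solutions are Lipschitz \cite{JMS09}. Under a square Dini condition, Maz'ya and McOwen \cite{MM11} gave separate criteria for Lipschitz continuity and for differentiability at a point, in terms of a dynamical system which follows $Du$ through the scales. The next result separates the two properties for all solutions simultaneously.

\begin{corollary}\label{cor-elliptic}
For every $n\geqslant3$ there is a continuous, symmetric, bounded and uniformly elliptic matrix field $A$ on $\R^n$ with the following property. Every $W^{1,2}_{\rm loc}$ solution of $\dv(A\,Du)=0$ on a domain is locally Lipschitz. If it is not constant, then the set of points at which it has no one-sided derivative in any direction is not $\sigma$-finite with respect to $\cH^{n-2}$.
\end{corollary}

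We describe the proofs briefly. A function $u\in\cD(\Omega)$ is differentiable wherever the Riesz potential of order one of $|\Hess u|$ is finite. For a harmonic function on a surface we have $|\Hess u|=\sqrt2\,|\nabla|\nabla u||$, and $|\nabla u|$ is bounded and almost subharmonic. Regularizing a cut-off of $|\nabla u|$ by the heat flow, we show that the potential is then finite everywhere.

For the example, we bend a smooth convex hypersurface very slightly along an edge of codimension two. On the edge, the normal part of the gradient disappears, which is the effect found in \cite{DPNZ23} at the tip of a cone. We prove that the tangential part hardly changes. Thus an arbitrarily weak edge acts on gradients as an orthogonal projection. It is a familiar fact from quantum measurement theory (see \cite{AV80}) that many projections onto slowly turning subspaces rotate a vector with almost no loss of length. We place such edges at successive scales.

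\textbf{Organization of the paper.} Section \ref{sec-pre} collects the known results that we use. Theorem \ref{thm-positive} is proved in Sections \ref{sec-criterion} and \ref{sec-surface}. Section \ref{sec-edge} studies one family of parallel edges, and Section \ref{sec-example} contains the proof of Theorem \ref{thm-example}. The two corollaries are derived in Section \ref{sec-cor}.

\section{Preliminaries}\label{sec-pre}

Let $X$ be an $n$-dimensional Alexandrov space with curvature $\geqslant\kappa$, where we may assume $\kappa\leqslant0$. We refer to \cite{BGP92,BBI01} for the basic theory. Geodesics in $X$ do not branch, the tangent cones are proper, and
\begin{equation}\label{equ-ahlfors}
C^{-1}r^n\leqslant\meas(B_r(x))\leqslant Cr^n
\end{equation}
for $x$ and $r$ in bounded sets. Let $B$ be a ball and $x,z\in B$. Splitting $B$ into the balls of radius $d(x,z)/2$ about $x$ and $z$ and the remainder, and summing over dyadic annuli, we get
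\begin{equation}\label{equ-conv}
\int_B\frac{d\meas(y)}{d(x,y)^{n-1}d(y,z)^{n-1}}\leqslant
\begin{cases}
C_B\,(1+|\log d(x,z)|), & n=2,\\
C_B\,d(x,z)^{2-n}, & n\geqslant3.
\end{cases}
\end{equation}

Let $\alpha,\beta:[0,1]\to X$ be constant speed geodesics from $p$ of length at most $1$. The monotonicity of comparison angles and the hinge comparison give
\begin{equation}\label{equ-comparison}
C^{-1}t\,d(\alpha(1),\beta(1))\leqslant d(\alpha(t),\beta(t))\leqslant Ct\,|\alpha'(0)-\beta'(0)|,\qquad t\in[0,1].
\end{equation}
Here $C=C(\kappa)$, and $|v-w|$ stands for the distance in $T_pX$.

\begin{lemma}\label{lem-velocity}
If such geodesics $\alpha_i$ converge pointwise to $\alpha$, then $\alpha_i'(0)\to\alpha'(0)$ in $T_pX$.
\end{lemma}

\begin{proof}
By compactness we may assume that $\alpha_i'(0)\to v$. Apply \eqref{equ-comparison} to $\alpha_j$ and $\alpha_i$, let $j\to\infty$, divide by $t$ and let $t\to0$. This gives $|\alpha'(0)-\alpha_i'(0)|\leqslant C|v-\alpha_i'(0)|\to0$.
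\end{proof}

By \cite{Pet11,ZZ10}, $(X,d,\meas)$ is an $RCD(K,n)$ space with $K=(n-1)\kappa$. We need four results from the theory of these spaces.

\begin{lemma}[\cite{Jia14,JKY14,ZZ16}]\label{lem-gradient}
Let $r\leqslant1$, and let $u\in W^{1,2}(B_{2r}(x))$ have bounded Laplacian. Then $u$ is locally Lipschitz and
\[
\||\nabla u|\|_{L^\infty(B_r(x))}\leqslant C_{n,K}\Big(\frac1r\fint_{B_{2r}(x)}|u|\,d\meas+r\|\Delta u\|_{L^\infty(B_{2r}(x))}\Big).
\]
\end{lemma}

There are cut-off functions with bounded gradient and bounded Laplacian \cite[Lemma 3.1]{MN19}. Multiplying by them, we see that each $u\in\cD(\Omega)$ agrees on any ball $B\Subset\Omega$ with a function in the domain of the $L^2$ Laplacian. This domain is contained in Gigli's space $H^{2,2}(X)$, see \cite[Section 3.3]{Gig18}. Hence $u$ has a Hessian, whose Hilbert--Schmidt norm $|\Hess u|$ lies in $L^2_{\rm loc}(\Omega)$. The same localization gives the following.

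\begin{lemma}[{\cite[Sections 3.3 and 3.4]{Gig18}, \cite{Han18}}]\label{lem-bochner}
Let $u$ be harmonic on $\Omega$. Then $|\nabla u|^2\in W^{1,2}_{\rm loc}(\Omega)$, $d|\nabla u|^2=2\Hess u(\nabla u,\cdot)$, and
\[
\tfrac12\Delta|\nabla u|^2\geqslant|\Hess u|^2+K|\nabla u|^2
\]
in the weak sense. Moreover, $\Hess u=0$ a.e. on $\{|\nabla u|=0\}$. The tangent module has dimension $n$, and ${\rm tr}\,\Hess u=0$ a.e.
\end{lemma}

The next statement follows from the second order differentiation formula of Gigli and Tamanini, together with the metric Brenier theorem \cite{AGS14}.

\begin{lemma}[{\cite[Theorem 1.2]{GT21}}]\label{lem-second}
Let $\pi$ be an optimal geodesic plan with bounded support, concentrated on geodesics of speed at most $\ell$, whose time marginals satisfy $\mu_t\leqslant C\meas$. If $u\in H^{2,2}(X)$, then $h(t):=\int u\,d\mu_t$ is of class $C^2$ and
\[
|h''(t)|\leqslant\ell^2\int|\Hess u|\,d\mu_t .
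\]
\end{lemma}

Finally, let $P_t$ be the heat flow and $H_t(x,z)$ its kernel. By \cite{JLZ16}, for $0<t\leqslant1$,
\begin{equation}\label{equ-heat}
\begin{gathered}
\frac{e^{-d(x,z)^2/3t}}{C\,\meas(B_{\sqrt t}(x))}\leqslant H_t(x,z)\leqslant\frac{C\,e^{-d(x,z)^2/5t}}{\meas(B_{\sqrt t}(x))},\\
\lip H_t(\cdot,z)(x)\leqslant\frac{C\,e^{-d(x,z)^2/5t}}{\sqrt t\,\meas(B_{\sqrt t}(x))},
\end{gathered}
\end{equation}
where $\lip$ is the pointwise Lipschitz constant. The last bound is stated in \cite{JLZ16} almost everywhere for the weak gradient. Since the kernel and the right-hand side are continuous, the Sobolev-to-Lipschitz property gives it everywhere in the above form.

\section{A criterion for differentiability and the size of the exceptional set}\label{sec-criterion}

Both parts of Theorem \ref{thm-positive} rely on the following criterion.

\begin{proposition}\label{prop-criterion}
Let $u\in\cD(\Omega)$ and $B_R(p)\Subset\Omega$. If
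\begin{equation}\label{equ-potential}
\int_{B_R(p)}\frac{|\Hess u|(y)}{d(p,y)^{n-1}}\,d\meas(y)<\infty,
\end{equation}
then $u$ is differentiable at $p$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a unit speed geodesic from $p$. Fix an interior point $x=\gamma(\ell)$ with $2\ell<\min\{R,1\}$. The geodesic from $p$ to $x$ is unique. For $y\in B_{\ell/2}(x)$ we choose, in a Borel way, a constant speed geodesic $\gamma_y:[0,1]\to X$ from $p$ to $y$. By uniqueness, $\gamma_y\to\gamma_x$ as $y\to x$. So Lemma \ref{lem-velocity} gives
\[
\omega(\rho):=\sup_{y\in B_\rho(x)}|\gamma_y'(0)-\gamma_x'(0)|\to0\qquad\text{as }\rho\to0 .
\]

Fix $\rho<\ell/2$. Let $\mu$ be the normalized restriction of $\meas$ to $B_\rho(x)$, and let $\mu_t$ be its image under $y\mapsto\gamma_y(t)$. By \eqref{equ-comparison}, this map has a $(C/t)$-Lipschitz inverse. Since $\meas=\cH^n$, it follows that
\[
\mu_t\leqslant C_\rho\,t^{-n}\,\meas|_{A_t},\qquad A_t:=\{\ell t/2\leqslant d(p,\cdot)\leqslant2\ell t\}.
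\]
The image of $\mu$ under $y\mapsto\gamma_y$ is an optimal geodesic plan, because its initial marginal is a Dirac mass. We apply Lemma \ref{lem-second} to its restrictions to the intervals $[s,1]$, $s>0$. The function $h(t)=\int u\,d\mu_t$ is then $C^2$ on $(0,1]$, and by Fubini's theorem
\[
\int_0^1|h''(t)|\,dt\leqslant C\int_0^1t^{-n}\int_{A_t}|\Hess u|\,d\meas\,dt\leqslant C\int_{B_R(p)}\frac{|\Hess u|(y)}{d(p,y)^{n-1}}\,d\meas(y)<\infty,
\]
with constants depending on $\rho$ and $\ell$. Hence $h'(t)$, and therefore $(h(t)-u(p))/t$, has a limit as $t\to0^+$.

On the other hand, \eqref{equ-comparison} gives $|u(\gamma_x(t))-h(t)|\leqslant C_1t\,\omega(\rho)$, where $C_1$ depends only on $\kappa$ and on the Lipschitz constant of $u$ on $B_R(p)$. Since $\gamma_x(t)=\gamma(\ell t)$, we obtain
\[
\ell\,(D^+_\gamma u-D^-_\gamma u)\leqslant2C_1\,\omega(\rho).
\]
It remains to let $\rho\to0$.
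\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-positive} (2)]
Take a ball $B\Subset\Omega$ and put
\[
\psi:=|\Hess u|\cdot1_B\in L^2(X),\qquad I(p):=\int\psi(y)\,d(p,y)^{1-n}d\meas(y).
\]
By Proposition \ref{prop-criterion}, $\mathcal N(u)\cap B\subset\{I=\infty\}$. If $\mu$ is as in the statement, the Cauchy--Schwarz inequality and \eqref{equ-conv} yield
\[
\int_BI\,d\mu\leqslant C\|\psi\|_{L^2}\Big(\iint d(x,z)^{2-n}d\mu(x)d\mu(z)\Big)^{1/2}<\infty .
\]
Thus $\mathcal N(u)\cap B$ is $\mu$-negligible.

Let $s>n-2$. Since $\psi^2\meas$ is a finite measure, the $5r$-covering lemma shows that $\limsup_{r\to0}r^{-s}\int_{B_r(p)}\psi^2d\meas<\infty$ for $\cH^s$-a.e. $p$. At such a point of $B$, \eqref{equ-ahlfors} gives
\[
I(p)\leqslant C+C\sum_{j\geqslant0}2^{j(n-1)}\int_{B_{2^{-j}}(p)}\psi\,d\meas\leqslant C+C_p\sum_{j\geqslant0}2^{j(n-2-s)/2}<\infty .
\]
Hence $\cH^s(\mathcal N(u)\cap B)=0$. Countably many such balls cover $\Omega$.
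\end{proof}

\section{Everywhere differentiability on surfaces}\label{sec-surface}

In this section $n=2$. We will verify \eqref{equ-potential} for harmonic functions at every point.

\begin{lemma}\label{lem-subharmonic}
Let $w\in W^{1,2}_{\rm loc}(\Omega)\cap L^\infty(\Omega)$ satisfy $\Delta w\geqslant-c$ weakly, for a constant $c\geqslant0$. Then every $p\in\Omega$ admits $r>0$ such that
\[
\int_{B_r(p)}\frac{|\nabla w|(y)}{d(p,y)}\,d\meas(y)<\infty .
\]
\end{lemma}

\begin{proof}
By the Riesz representation theorem, $\Delta w$ is a signed Radon measure. Take a cut-off function $\chi$ with bounded gradient and bounded Laplacian, with compact support $S\subset\Omega$ and with $\chi=1$ on $B_{2r}(p)$. Then $W:=\chi w\in W^{1,2}(X)\cap L^\infty(X)$, and its Laplacian is the finite signed measure
\[
\nu=\chi\,\Delta w+\big(2\langle\nabla\chi,\nabla w\rangle+w\Delta\chi\big)\meas .
\]
This measure is supported in $S$, and $\nu^-\leqslant c\,\meas$ on $B_{2r}(p)$. Testing with $H_t(x,\cdot)$, we get for all $x\in X$ and $0<s<1$ that
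\begin{equation}\label{equ-duhamel}
P_1W(x)-P_sW(x)=\int_s^1\int_SH_t(x,z)\,d\nu(z)\,dt .
\end{equation}
By \eqref{equ-ahlfors} and \eqref{equ-heat}, for $x,z\in S$ the integral $\int_0^1H_t(x,z)dt$ is bounded above and below by positive multiples of $1+|\log d(x,z)|$, and
\begin{equation}\label{equ-greengrad}
\int_0^1\lip H_t(\cdot,z)(x)\,dt\leqslant\frac{C}{d(x,z)} .
\end{equation}

We first take $x=p$ in \eqref{equ-duhamel}. The left-hand side is bounded by $2\|W\|_{L^\infty}$. The contribution of $\nu^-$ is bounded independently of $s$, since $\nu^-$ is finite and has bounded density near $p$. So the contribution of $\nu^+$ is bounded too. By monotone convergence,
\begin{equation}\label{equ-logpotential}
\int_S\big(1+|\log d(p,z)|\big)\,d|\nu|(z)<\infty .
\end{equation}

Next we differentiate \eqref{equ-duhamel} in $x$. The function $P_1W$ is locally Lipschitz, so \eqref{equ-greengrad} gives
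\[
|\nabla P_sW|(y)\leqslant C+C\int_S\frac{d|\nu|(z)}{d(y,z)}\qquad\text{for a.e. }y\in B_r(p),
\]
with $C$ independent of $s$. As $P_sW\to W$ in $W^{1,2}(X)$, the same bound holds for $|\nabla w|$. We multiply it by $d(p,y)^{-1}$ and integrate. The result is finite by \eqref{equ-conv} and \eqref{equ-logpotential}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-positive} (1)]
Fix $p\in\Omega$. Shrinking $\Omega$, we may assume that $|\nabla u|$ and $f:=\Delta u$ are bounded.

Suppose first that $u$ is harmonic. Put $w_\delta=(|\nabla u|^2+\delta^2)^{1/2}$. By Lemma \ref{lem-bochner} and the chain rule, $dw_\delta=\Hess u(\nabla u,\cdot)/w_\delta$. In particular $|\nabla w_\delta|\leqslant|\Hess u|$, and
\[
\Delta w_\delta\geqslant\frac{|\Hess u|^2-|\nabla w_\delta|^2+K|\nabla u|^2}{w_\delta}\geqslant-|K|\,|\nabla u| .
\]
Letting $\delta\to0$, we see that $w=|\nabla u|$ satisfies the assumptions of Lemma \ref{lem-subharmonic}, and that $dw=\Hess u(\nabla u/w,\cdot)$ a.e. on $\{w>0\}$. A symmetric trace-free $2\times2$ matrix $M$ satisfies $|M|=\sqrt2\,|Me|$ for every unit vector $e$. Since also $\Hess u=0$ a.e. on $\{w=0\}$, we conclude that
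\[
|\Hess u|=\sqrt2\,|\nabla w|\qquad\text{a.e. in }\Omega .
\]
Now Lemma \ref{lem-subharmonic} and Proposition \ref{prop-criterion} show that $u$ is differentiable at $p$.

In the general case, let $r$ be small and let $v\in W^{1,2}_0(B_{2r}(p))$ solve $\Delta v=f$. Testing with $v$ and using the Poincar\'e inequality for zero boundary values \cite[Chapter 5]{BB11}, we get $\fint_{B_{2r}(p)}|v|\,d\meas\leqslant Cr^2\|f\|_{L^\infty}$. By Lemma \ref{lem-gradient}, $|\nabla v|\leqslant Cr\|f\|_{L^\infty}$ on $B_r(p)$. The harmonic function $u-v$ is differentiable at $p$. Therefore
\[
D^+_\gamma u-D^-_\gamma u\leqslant2Cr\|f\|_{L^\infty}
\]
for every geodesic $\gamma$ from $p$, and the theorem follows by letting $r\to0$.
\end{proof}

\section{The gradient of a solution on a convex edge}\label{sec-edge}

From now on $n\geqslant3$. In this section and the next, balls and distances in $\R^n$ are Euclidean, and $D$ is the Euclidean gradient. For $b\in\R^n$ we set
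\[
g_b:=I+b\otimes b,\qquad A_b:=\sqrt{1+|b|^2}\;g_b^{-1}.
\]
Let $F\in C^1(\R^n)$ be convex with $|DF|\leqslant1$. Its graph $X_F$ is an Alexandrov space of nonnegative curvature. By vertical projection we identify it with $\R^n$, equipped with the continuous Riemannian metric $g_{DF}$. Then
\[
\cL_Fv:=\dv(A_{DF}Dv)=\sqrt{1+|DF|^2}\;\Delta v .
\]
We write
\[
\nabla^Fv:=g_{DF}^{-1/2}Dv
\]
for the Riemannian gradient expressed in an orthonormal frame. For a linear subspace $L\subset\R^n$, let $Q_{L,b}$ be the Euclidean orthogonal projection onto $g_b^{1/2}L$. It depends smoothly on $(L,b)$. Since $g_b^{-1/2}\xi\cdot g_b^{1/2}e=\xi\cdot e$ and $|g_b^{1/2}e|\geqslant|e|$, we have
\begin{equation}\label{equ-tangential}
|Q_{L,b}\,g_b^{-1/2}\xi|\leqslant\sup\{|\xi\cdot e|:\ e\in L,\ |e|=1\},\qquad\xi\in\R^n .
\end{equation}

\begin{definition}
Let $F,G$ be as above, let $U\subset\R^n$ be a bounded open set, and let $v\in W^{1,2}(U)$ satisfy $\cL_Fv=f\in L^\infty(U)$. We call $v$ \emph{$F$-admissible} if $\|Dv\|_{L^2(U)}\leqslant1$ and $\|f\|_{L^\infty(U)}\leqslant1$. The \emph{$G$-replacement} of $v$ is the solution $w$ of $\cL_Gw=f$ with $w-v\in W^{1,2}_0(U)$.
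\end{definition}

Testing both equations with $w-v$ gives
\begin{equation}\label{equ-energy}
\|Dw-Dv\|_{L^2(U)}\leqslant C_n\|DG-DF\|_{L^\infty}\|Dv\|_{L^2(U)} .
\end{equation}
Suppose that $v$ is $F$-admissible and that $B_R(x)\subset U$, $R\leqslant1$. We apply Lemma \ref{lem-gradient} on $X_G$ to $w$ minus its mean over $B_R(x)$. With the Poincar\'e inequality this gives
\begin{equation}\label{equ-uniformlip}
|Dw|\leqslant C_{n,R}\qquad\text{on }B_{R/2}(x).
\end{equation}
The constant is independent of $G$ because $G$ is convex. In particular, the bound holds for $v$ as well. When $F$ is smooth, $v$ lies in $W^{2,q}_{\rm loc}(U)$ for all $q<\infty$, and for $x$ in a compact set $\mathcal K$ we have
\begin{equation}\label{equ-schauder}
\|Dv\|_{C^{1/2}(B_{R/2}(x))}\leqslant C_{F,\mathcal K,R} .
\end{equation}

The following proposition is the main step of the construction.

\begin{proposition}\label{prop-edge}
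Let $F$ be smooth and convex with $\sup|DF|<1$. Let $L\subset\R^n$ be a subspace of dimension $n-2$, and let $S$ be a finite nonempty union of translates of $L$. Let $\mathcal K\subset\R^n$ be compact and let $R,\tau,\epsilon\in(0,1]$. Then there is a smooth convex function $G$, with $\sup|DG|<1$ and $\|DG-DF\|_{L^\infty}\leqslant\epsilon$, such that the following holds. If $v$ is $F$-admissible on $U$, $w$ is its $G$-replacement, $x\in\mathcal K$ and $B_R(x)\subset U$, then
\begin{align}
|\nabla^Gw(x)-\nabla^Fv(x)|&\leqslant\epsilon\qquad\text{if }\dist(x,S)\geqslant\tau,\label{equ-off}\\
|\nabla^Gw(x)-Q_{L,DF(x)}\nabla^Fv(x)|&\leqslant\epsilon\qquad\text{if }x\in S.\label{equ-on}
\end{align}
\end{proposition}

\begin{proof}
Write $S=L+Z$ with a finite set $Z\subset L^\perp$, and let $\Pi$ be the orthogonal projection onto $L^\perp$. For $\delta,\sigma\in(0,1)$ we put
\[
G(x)=G_{\delta,\sigma}(x):=F(x)+\delta\sum_{z\in Z}\sqrt{\sigma^2+|\Pi x-z|^2}.
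\]
This function is smooth and convex, and $\|DG-DF\|_{L^\infty}\leqslant\delta\cdot\#Z$. We only consider $\delta$ with $\delta\cdot\#Z<\min\{\epsilon,1-\sup|DF|\}$. Below, $v,w,x$ are as in the statement. The constants $C$ may depend on $F,S,\mathcal K,R,\tau$, but not on $\delta,\sigma,U,v,x$.

\medskip
\noindent{\it Claim 1: There is a function $\omega(\delta)$, independent of $\sigma,U,v,x$ and tending to $0$ with $\delta$, such that
\[
|\partial_ew(x)-\partial_ev(x)|\leqslant\omega(\delta)
\]
for every unit vector $e$, provided that $e\in L$ or $\dist(x,S)\geqslant\tau$.}

\smallskip
Let $\rho=\min\{R,\tau\}/2$. In both cases $|\partial_eDG|\leqslant C$ on $B_\rho(x)$. Indeed, if $e\in L$ then $\partial_eDG=\partial_eDF$. If $\dist(x,S)\geqslant\tau$, the Hessian of each square root has operator norm at most $2/\tau$ on $B_\rho(x)$.

The function $\partial_ew\in W^{1,2}(B_\rho(x))$ is a weak solution of
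\[
\dv\big(A_{DG}\,D\partial_ew\big)=\dv\big(fe-(\partial_eA_{DG})Dw\big),\qquad f=\cL_Fv .
\]
By \eqref{equ-uniformlip}, both $\partial_ew$ and the vector field on the right are bounded by $C$. The De Giorgi--Nash estimate \cite[Theorem 8.24]{GiT01} gives $\|\partial_ew\|_{C^\alpha(B_{\rho/2}(x))}\leqslant C$, where $\alpha>0$ is independent of $\delta$ and $\sigma$. (This is the usual argument for partial Schauder estimates, cf. \cite{DK11}.) The same bound holds for $\partial_ev$. We compare the value of $\partial_e(w-v)$ at $x$ with its mean over $B_s(x)$ and use \eqref{equ-energy}:
\[
|\partial_ew(x)-\partial_ev(x)|\leqslant Cs^\alpha+Cs^{-n/2}\delta,\qquad0<s\leqslant\rho/2 .
\]
Taking the infimum over $s$ proves Claim 1.

\medskip
\noindent{\it Claim 2: Fix $\delta$. As $\sigma\to0$,
\[
\big|\nabla^Gw(x)-Q_{L,DG(x)}\nabla^Gw(x)\big|\to0,
\]
uniformly in $U$, $v$ and $x\in S\cap\mathcal K$.}

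\smallskip
Suppose not. Then this quantity stays above a positive constant along a sequence $\sigma_j\to0$, $w_j$, $x_j$. Write $G_j=G_{\delta,\sigma_j}$. After passing to a subsequence, $x_j$ converges, $\Pi x_j$ is a fixed element of $Z$, and $DG_j(x_j)\to b$. Set
\[
W_j(y):=\frac{w_j(x_j+\sigma_jy)-w_j(x_j)}{\sigma_j},\qquad
\Phi_j(y):=\frac{G_j(x_j+\sigma_jy)-G_j(x_j)}{\sigma_j}.
\]
The function $F$ and the square roots with $z\ne\Pi x_j$ have uniformly bounded derivatives of each order near $x_j$. Hence, in $C^\infty_{\rm loc}(\R^n)$,
\[
\Phi_j\to\Phi,\qquad\Phi(y):=b\cdot y+\delta\big(\sqrt{1+|\Pi y|^2}-1\big).
\]
On $B_{R/(2\sigma_j)}(0)$ we have $|DW_j|\leqslant C$ by \eqref{equ-uniformlip}, and $|\cL_{\Phi_j}W_j|\leqslant\sigma_j$. By the interior $W^{2,q}$ estimates, a subsequence of $W_j$ converges in $C^1_{\rm loc}$ to a harmonic function $W$ on $X_\Phi$ with bounded gradient.

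The hypersurface $X_\Phi\subset\R^{n+1}$ is invariant under translations by $\widetilde L:=\{(l,b\cdot l):l\in L\}$. So it is the Riemannian product of $\widetilde L$ and the complete connected surface $\Sigma:=X_\Phi\cap\widetilde L^\perp$. The matrix $D^2\Phi$ is nonnegative and has rank two everywhere. Thus the Gauss curvature $K_\Sigma$ is positive.

The derivative of $W$ along a fixed vector of $\widetilde L$ is a bounded harmonic function, so it is constant by Yau's Liouville theorem \cite{Yau75}. Hence $W$ is the sum of a linear function on $\widetilde L$ and a harmonic function $W_0$ on $\Sigma$ with bounded gradient. By the Bochner formula,
\[
\tfrac12\Delta|\nabla W_0|^2\geqslant K_\Sigma|\nabla W_0|^2\geqslant0 .
\]
The surface $\Sigma$ has at most quadratic area growth, and so its bounded subharmonic functions are constant \cite{CY75}. Therefore $|\nabla W_0|^2$ is constant, and the last inequality forces it to vanish.

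We have shown that the gradient of $W$ is tangent to $\widetilde L$. Since $D\Phi(0)=b$, at the origin this says $g_b^{-1}DW(0)\in L$, that is, $\nabla^\Phi W(0)\in g_b^{1/2}L$. But $\nabla^{G_j}w_j(x_j)\to\nabla^\Phi W(0)$ and $Q_{L,DG_j(x_j)}\to Q_{L,b}$. This contradiction proves Claim 2.

\medskip
By \eqref{equ-uniformlip}, replacing $DG(x)$ with $DF(x)$ in $g_{DG(x)}^{-1/2}Dw(x)$ or in $Q_{L,DG(x)}g_{DG(x)}^{-1/2}Dw(x)$ changes these vectors by at most $C\delta$. Hence Claim 1 and \eqref{equ-tangential} give
\begin{align*}
|\nabla^Gw(x)-\nabla^Fv(x)|&\leqslant C\delta+\omega(\delta)\qquad\text{if }\dist(x,S)\geqslant\tau,\\
|Q_{L,DG(x)}\nabla^Gw(x)-Q_{L,DF(x)}\nabla^Fv(x)|&\leqslant C\delta+\omega(\delta)\qquad\text{if }x\in S,
\end{align*}
for every $\sigma$. We first fix $\delta$ with $C\delta+\omega(\delta)\leqslant\epsilon/2$. Then we choose $\sigma$ so that the quantity in Claim 2 is at most $\epsilon/2$.
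\end{proof}

\section{Non-differentiability in dimensions at least three}\label{sec-example}

To pass from coordinates to geodesics we use Liberman's classical lemma \cite{Lib41}. We include its short proof.

\begin{lemma}\label{lem-liberman}
Let $F\in C^1(\R^n)$ be convex with $|DF|\leqslant1$, and let $\gamma$ be a unit speed geodesic of $X_F$ starting at $p$, regarded as a curve in $\R^n$. Then the right derivative $\gamma'(0)$ exists, and $|g_{DF(p)}^{1/2}\gamma'(0)|=1$.
\end{lemma}

\begin{proof}
Let $\Gamma=(\gamma,F\circ\gamma)$ and let $\mathcal E$ be the epigraph of $F$. If a unit vector $\nu$ makes an angle less than $\pi/4$ with the upward vertical, then $\mathcal E+t\nu\subset\mathcal E$ for all $t\geqslant0$. We claim that $z:=\Gamma\cdot\nu$ is convex.

Otherwise there are an interval $[t_0,t_1]$ and an affine function $l$ with $z>l$ in the interior and $z=l$ at the endpoints. The curve $\Gamma-(z-l)\nu$ joins $\Gamma(t_0)$ to $\Gamma(t_1)$ and avoids the interior of $\mathcal E$. Its energy is $\int_{t_0}^{t_1}(1-z'^2+l'^2)dt<t_1-t_0$, so its length is less than $t_1-t_0$. Its nearest point projection onto $\mathcal E$ lies in $X_F$ and is no longer. This contradicts the minimality of $\Gamma$.

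Thus $n+1$ independent linear coordinates of $\Gamma$ are convex Lipschitz functions. So the right derivative of $\Gamma$ exists and is right-continuous. At $t=0$ it is therefore a unit vector, and it is tangent to $X_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-example}]
We divide the proof into five steps.

\medskip
\noindent{\it Step 1: Construction of $F$.}
Let $V:=\R^2\times\{0\}\subset\R^n$, and regard $\mathbb Z^2$ as a lattice in $V$. Fix a sequence $(L_k)_{k\geqslant1}$ of $(n-2)$-dimensional subspaces, all complementary to $V$, such that every tail of the sequence is dense in the Grassmannian. Let $\mathcal K_k:=\overline{B_k(0)}$.

We start with $F_1=0$ and $r_0=1$. Suppose that a smooth convex function $F_k$ with $\sup|DF_k|<1$ has been defined. By \eqref{equ-schauder}, we can choose
\[
0<r_k\leqslant\min\Big\{\frac{r_{k-1}}{16},\frac1{8k}\Big\}
\]
such that
\begin{equation}\label{equ-radius}
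|Dv(y)-Dv(x)|+|\nabla^{F_k}v(y)-\nabla^{F_k}v(x)|+|DF_k(y)-DF_k(x)|\leqslant2^{-k}
\end{equation}
whenever $v$ is $F_k$-admissible on an open set containing $B_{1/k}(x)$, $x\in\mathcal K_k$ and $|y-x|\leqslant3r_k$. Consider the two families of parallel planes
\[
T_k:=L_k+\frac{r_k}2\,\mathbb Z^2,\qquad T_k':=T_k+\Big(\frac{r_k}4,\frac{r_k}4,0,\dots,0\Big).
\]
Since $L_k\oplus V=\R^n$, their distance $\tau_k$ is positive, and only finitely many planes of $T_k$ meet $\mathcal K_k$. Let $S_k$ be the union of those planes. We define $F_{k+1}$ to be the function $G$ given by Proposition \ref{prop-edge} for
\[
F_k,\quad L_k,\quad S_k,\quad\mathcal K_k,\quad R=1/k,\quad\tau=\tau_k,\quad\epsilon=\varepsilon\,2^{-k}r_k^{n/2},
\]
normalized by $F_{k+1}(0)=0$.

The gradients $DF_k$ converge uniformly. Hence $F_k$ converges to a convex function $F\in C^1(\R^n)$ with $F(0)=0$, $|DF|\leqslant\varepsilon$ and
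\begin{equation}\label{equ-tail}
\|DF-DF_k\|_{L^\infty}\leqslant2^{1-k}r_k^{n/2}.
\end{equation}

\medskip
\noindent{\it Step 2: Two kinds of moves.}
Let $\Omega\subset X_F$ be a domain and let $u\in\cD(\Omega)$ be non-constant. There is a ball $U=B_{4s}(y_0)\Subset\Omega$ such that $u$ is not constant on $B_s(y_0)$. Let $u_k$ be the $F_k$-replacement of $u$ on $U$. By \eqref{equ-energy}, after multiplying $u$ by a small positive constant we may assume that $u_k$ is $F_k$-admissible for every $k$. Note that $u_{k+1}$ is also the $F_{k+1}$-replacement of $u_k$. By \eqref{equ-energy} and \eqref{equ-tail},
\begin{equation}\label{equ-approx}
\|Du-Du_k\|_{L^2(U)}\leqslant C\,2^{-k}r_k^{n/2}.
\end{equation}
In particular, there is $a>0$ such that the open set
\[
O_k:=\{x\in B_s(y_0):|\nabla^{F_k}u_k(x)|>a\}
\]
is nonempty for all large $k$. We fix $k_0$ such that $O_{k_0}\neq\emptyset$, $U\subset\mathcal K_{k_0}$, $1/k_0\leqslant s$ and $2^{-k_0}\leqslant a/16$.

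Take any $x_{k_0}\in O_{k_0}$. We will choose points $x_{k+1}\in x_k+V$, $k\geqslant k_0$, with $|x_{k+1}-x_k|\leqslant r_k$. At step $k$ we either \emph{turn}, by taking $x_{k+1}\in T_k$, or \emph{wait}, by taking $x_{k+1}\in T_k'$. Each of $T_k$ and $T_k'$ meets the plane $x_k+V$ in a square grid of mesh $r_k/2$. So for either move there are two possible points $x_{k+1}$ at distance at least $r_k/2$ from each other.

All the points $x_k$ stay in $B_{2s}(y_0)$, so \eqref{equ-radius} and Proposition \ref{prop-edge} apply to them. Put
\[
\eta_k:=\nabla^{F_k}u_k(x_k),\qquad b_k:=DF_k(x_k),\qquad b_k':=DF_k(x_{k+1}).
\]
Then $|b_k'-b_k|\leqslant2^{-k}$ and $|b_{k+1}-b_k|\leqslant2^{1-k}$. By \eqref{equ-off}, \eqref{equ-on} and \eqref{equ-radius},
\begin{equation}\label{equ-moves}
\begin{aligned}
|\eta_{k+1}-\eta_k|&\leqslant2^{1-k}&&\text{if we wait,}\\
|\eta_{k+1}-Q_{L_k,b_k'}\,\eta_k|&\leqslant2^{1-k}&&\text{if we turn.}
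\end{aligned}
\end{equation}

Let $\Pi_M$ be the orthogonal projection onto a subspace $M$ of dimension $n-2$, and let $\theta>0$. To \emph{perform $\Pi_M$ with accuracy $\theta$} means to wait until the first step $k$ at which
\[
\|Q_{L_k,b'}-\Pi_M\|\leqslant\theta\qquad\text{for all $b'$ with }|b'-b_k|\leqslant2^{-k},
\]
and to turn at that step. Such a step always arrives. Indeed, if we waited forever, $b_k$ would converge to some $b$. Some subsequence of $L_k$ converges to $g_b^{-1/2}M$, and along it the condition would eventually hold.

\medskip
\noindent{\it Step 3: Rotating the gradient.}
Fix a dense sequence $(\xi_i)_{i\geqslant1}$ in the unit sphere of $\R^n$. We construct indices $k_0<k_1<\cdots$ such that $\lambda_i:=|\eta_{k_i}|\geqslant a/2$ and
\begin{equation}\label{equ-block}
|\eta_{k_i}-\lambda_{i-1}\xi_i|\leqslant2^{-i-2}\lambda_{i-1}+s_i,\qquad s_i:=\sum_{k=k_{i-1}}^{k_i-1}2^{1-k}.
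\end{equation}
Suppose that we have reached the index $k_{i-1}$. Choose $N\geqslant3$ with $\cos^N(\pi/N)\geqslant1-2^{-i-3}$, and unit vectors
\[
e_0=\eta_{k_{i-1}}/\lambda_{i-1},\quad e_1,\ \dots,\quad e_N=\xi_i
\]
with consecutive angles at most $\pi/N$. Let $M_j$ be spanned by $e_j$ and by $n-3$ independent vectors orthogonal to both $e_{j-1}$ and $e_j$. This is where we need $n\geqslant3$. Then $\Pi_{M_j}e_{j-1}=(e_{j-1}\cdot e_j)e_j$, and hence
\[
|\Pi_{M_N}\cdots\Pi_{M_1}\eta_{k_{i-1}}-\lambda_{i-1}\xi_i|\leqslant2^{-i-3}\lambda_{i-1}.
\]
We perform $\Pi_{M_1},\dots,\Pi_{M_N}$ in this order with accuracy $\theta=2^{-i-3}/N$, and let $k_i$ be the index reached after the last turn. Orthogonal projections do not increase norms, so the errors in \eqref{equ-moves} at most add up:
\[
|\eta_{k_i}-\Pi_{M_N}\cdots\Pi_{M_1}\eta_{k_{i-1}}|\leqslant N\theta\lambda_{i-1}+s_i .
\]
This proves \eqref{equ-block}. Since $\sum_js_j\leqslant2^{2-k_0}\leqslant a/4$, it also follows that
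\[
\lambda_i\geqslant\lambda_0\prod_{j=1}^i(1-2^{-j-2})-\sum_{j=1}^is_j\geqslant\frac{3a}4-\frac a4=\frac a2,
\]
and the induction continues.

By \eqref{equ-block}, $|\lambda_i-\lambda_{i-1}|\leqslant2^{-i-2}\lambda_{i-1}+s_i$. So the numbers $\lambda_i$ are bounded and converge to some $\lambda\geqslant a/2$, and $\eta_{k_i}-\lambda\xi_i\to0$. Consequently \emph{every vector of length $\lambda$ is a limit point of the sequence $(\eta_k)$.}

\medskip
\noindent{\it Step 4: The blow-ups at the limit point.}
The points $x_k$ converge to some $p\in(x_{k_0}+V)\cap U$, with $|p-x_k|\leqslant2r_k$. Also $b_k\to b:=DF(p)$. The functions
\[
\hat u_k(y):=\frac{u(p+r_ky)-u(p)}{r_k},\qquad|y|\leqslant1,
\]
vanish at $0$ and are uniformly Lipschitz. We have $B_{r_k}(p)\subset B_{3r_k}(x_k)$ and $Du_k(x_k)=g_{b_k}^{1/2}\eta_k$. Thus \eqref{equ-radius} and \eqref{equ-approx} give
\[
\|D\hat u_k-g_{b_k}^{1/2}\eta_k\|_{L^2(B_1(0))}\leqslant C\,2^{-k}.
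\]
By Step 3, for every $\eta$ with $|\eta|=\lambda$ there is a subsequence along which
\begin{equation}\label{equ-blowup}
\hat u_k(y)\to\eta\cdot g_b^{1/2}y\qquad\text{uniformly for }|y|\leqslant1 .
\end{equation}

Let $\gamma$ be a unit speed geodesic from $p$. The vectors $(\gamma(r_k)-p)/r_k$ lie in the closed unit ball. By Lemma \ref{lem-liberman} they converge to $\gamma'(0)$, and $e:=g_b^{1/2}\gamma'(0)$ is a unit vector. Along the subsequence in \eqref{equ-blowup},
\[
\frac{u(\gamma(r_k))-u(p)}{r_k}=\hat u_k\Big(\frac{\gamma(r_k)-p}{r_k}\Big)\to\eta\cdot e .
\]
The choices $\eta=\lambda e$ and $\eta=-\lambda e$ give \eqref{equ-osc}.

\medskip
\noindent{\it Step 5: The size of $E$.}
Let $E$ be the set of all points $p$ obtained in this way. At each step, the decision to wait or to turn depends only on the earlier points, and either of the two possible points $x_{k+1}$ may be used. Two sequences which first differ at $x_{k+1}$ have different limits. Indeed, the two points are at least $r_k/2$ apart, while each of them is within $2r_{k+1}\leqslant r_k/8$ of its limit. Therefore $E\cap(x+V)$ is uncountable for every $x$ in the nonempty open set $O_{k_0}$.

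By Eilenberg's inequality \cite[2.10.25]{Fed69}, a set of $\sigma$-finite $\cH^{n-2}$-measure meets almost every plane parallel to $V$ in a countable set. So $E$ is not $\sigma$-finite for the Euclidean metric, nor for the metric of $X_F$, which is bi-Lipschitz equivalent to it. Together with Theorem \ref{thm-positive} (2), this gives $\dim_{\cH}\mathcal N(u)=n-2$.
\end{proof}

\section{Closed hypersurfaces and elliptic equations}\label{sec-cor}

\begin{proof}[Proof of Corollary \ref{cor-closed}]
Let $F$ be the function constructed above, with $\varepsilon$ small in terms of $n$. Let $\nu$ range over the $2n+2$ signed coordinate vectors of $\R^{n+1}$. For each $\nu$ we identify $\nu^\perp$ isometrically with $\R^n$ and put
\[
\mathcal E_\nu:=\big\{z\in\R^{n+1}:\ z\cdot\nu\leqslant1-F\big(z-(z\cdot\nu)\nu\big)\big\}.
\]
This set is congruent to the epigraph of $F$. Since $|F(x)|\leqslant\varepsilon|x|$, the intersection $\bigcap_\nu\mathcal E_\nu$ is a convex body close to the cube $[-1,1]^{n+1}$. Let $Y$ be its boundary.

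The hypersurfaces $\partial\mathcal E_\nu$ and $\partial\mathcal E_{-\nu}$ have no common point on $Y$. Any other two of these $C^1$ hypersurfaces are transversal, because the outer normal of $\partial\mathcal E_\nu$ stays close to $\nu$. Hence the points of $Y$ which lie on more than one of them form a closed $\cH^n$-null set. Outside this set, $Y$ is locally isometric to $X_F$.

If $u\in\cD(\Omega)$ is not constant, then $|\nabla u|>0$ on a set of positive measure. So $u$ is non-constant on a small ball isometric to a ball of $X_F$. Theorems \ref{thm-example} and \ref{thm-positive} now give $\dim_{\cH}\mathcal N(u)=n-2$.

Finally, $P_t$ maps $L^2(Y)$ to $L^\infty(Y)$ by \eqref{equ-heat}. So $\Delta P_tf=P_{t/2}\Delta P_{t/2}f$ is bounded, and $P_tf\in\cD(Y)$. The expansion in eigenfunctions shows that $P_tf$ is constant only if $f$ is. An eigenfunction is a multiple of its own heat flow, so this case is included.
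\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-elliptic}]
Take $A=A_{DF}$, with $F$ as in Section \ref{sec-example}. The weak solutions of $\dv(A\,Du)=0$ are the harmonic functions of $X_F$, so they are locally Lipschitz by Theorem \ref{thm-lip}. Let $u$ be non-constant, let $p\in E$, and let $y$ be a unit vector. By \eqref{equ-blowup}, the quotient $(u(p+ty)-u(p))/t$ has the two distinct limit points $\pm\lambda|g_b^{1/2}y|$ as $t\to0^+$.
\end{proof}

\end{document}
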